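\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\re}{\mathbb{R}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{The Gerjuoy--Krall Dispersion Relation for Coulomb Systems -- Proof for the Direct Amplitude and Failure under Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
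We study the forward dispersion relation that Gerjuoy and Krall proposed in 1960 for scattering by atoms. We prove it, without subtraction, for the direct elastic amplitude of an $N$-body Coulomb system, when the incoming channel lies at the lowest threshold and one of its two clusters is neutral. This includes positron--hydrogen and positron--helium scattering. We then prove that the relation is false for electron--hydrogen scattering: the difference between the exchange amplitude and its Born approximation blows up at the energy $-1$ rydberg. The first result rests on the fact that conjugation by the incident plane wave produces an operator pencil that is linear in the momentum.
\end{abstract}

\section{Introduction}\label{sec-intro}

We study the forward elastic amplitude $f(k)$ for the collision, at relative momentum $k$, of two bound Coulomb clusters, one of which is neutral. The basic examples are a positron or an electron hitting an atom. Gerjuoy and Krall \cite{GK} proposed that $f$ is determined by its Born approximation $f_B$ and by the total cross-section $\sigma$, through the formula
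\begin{equation}\label{GK}
f(k)=f_B(k)+\mbox{(bound state poles)}+\frac1{2\pi^2}\int_0^\infty\frac{t^2\sigma(t)}{t^2-k^2-i0}\,dt .
\end{equation}
For electrons, both $f$ and $f_B$ include an exchange term.

\bigskip
For one particle in a short range potential, (\ref{GK}) is a classical theorem \cite{Kh,GW}. For atoms, Byron, de Heer and Joachain \cite{BHJ} pointed out that exchange very likely destroys it. The singularities at negative energies were then studied in perturbation theory and in approximate models, see for instance \cite{AK,BJ,VMBT}. The usual expectation is that (\ref{GK}) holds for the direct amplitude, and thus for positrons, but not for the exchange amplitude.

\bigskip
On the mathematical side, the finiteness of total cross-sections is treated in \cite{ES,CTi,JKW}. The closest work is that of Combes and Tip \cite{CTi} (see also \cite{Ti}). They proved that the electron--atom amplitudes are finite away from thresholds and can be continued to complex $k$, with possible poles or cuts on the imaginary axis. To our knowledge, (\ref{GK}) has been neither proved nor disproved for any atom with its exact Coulomb Hamiltonian.

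\bigskip
A proof has to exclude cuts on the imaginary axis. It also has to control $f$ at infinity and at infinitely many inelastic thresholds. In the one-body case this is done with the explicit free Green function, for which we have no substitute.

\bigskip
Here we use a positivity argument instead. Let $E_0$ be the threshold of the incoming channel, and $x_3$ the relative coordinate along the beam. Then
$$
e^{-ikx_3}(H-E_0-k^2)e^{ikx_3}=(H-E_0)+2kD_{x_3}.
$$
The right-hand side is linear in $k$. If $E_0$ is the lowest threshold, its constant term is non-negative up to an operator of finite rank. This forces $k(f(k)-f_B)$ to be a Herglotz function up to finitely many poles, and (\ref{GK}) turns out to be its Nevanlinna representation (Theorem \ref{th1}).

\bigskip
For the exchange amplitude of hydrogen, we write its value at imaginary momentum as a limit of positive integrals. The long range of the interaction then produces a correction factor, which is Dollard's modifier \cite{Do} in imaginary time. It increases the triple pole of the Born term by a factor of at least $3/e$, and this contradicts (\ref{GK}) (Theorem \ref{th2}). That higher Born terms affect this singularity was recognized in the physics literature \cite{AK,BJ}.

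\bigskip
The results are stated in Section \ref{sec-result}, and Section \ref{sec-prelim} gathers estimates on the interaction. The conjugated operator is studied in Section \ref{sec-conj}. The two theorems are proved in Sections \ref{sec-proof1} and \ref{sec-proof2}. Appendix \ref{appA} gives a criterion for our spectral assumption, and Appendix \ref{appB} contains a lemma of function theory.

\section{Notations and results}\label{sec-result}

We consider finitely many particles in $\re^3$, interacting by Coulomb forces and divided into two clusters $C_1$ and $C_2$. Either the center of mass is removed, or one particle has infinite mass and is fixed at the origin. In suitable units and linear coordinates $X=(x,y)\in\re^3\times\re^n$, the Hamiltonian is
$$
H=-\Delta_x+H^a+I,\qquad I(x,y)=\sum_{i\in C_1,\,j\in C_2}\frac{q_iq_j}{|x+\ell_i(y)-\ell_j(y)|}.
$$
Here $x$ joins the centers of mass of the clusters, the $\ell_i$ are linear, and $H^a=-\Delta_y+V^a(y)$ is the internal Hamiltonian.

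Spin is allowed, and Bose or Fermi statistics may be imposed inside each cluster. We write $\mathfrak h$ for the resulting space of square integrable functions of $y$, and $\HH=L^2(\re^3;\mathfrak h)$. We denote by $\HH^1,\HH^2$ the Sobolev spaces in $\HH$, and we set $\HH_1=\jap{X}^{-1}\HH$, where $\jap X=(1+|X|^2)^{1/2}$. Scalar products are antilinear in the first variable.

\begin{ass}\label{assA}
One of the two clusters has total charge zero. The number $E_0=\inf\operatorname{spec}H^a$ is an isolated eigenvalue of finite multiplicity, and all its eigenfunctions have the same parity under $y\mapsto-y$.
\end{ass}

We set $L=H-E_0$.

\begin{ass}\label{assB}
For some $c_0>0$, the spectral projection of $L-c_0\jap X^{-2}$ on $(-\infty,0)$ has finite rank.
\end{ass}

In particular, the negative spectrum of $L$ consists of finitely many eigenvalues $-\ka_1^2,\dots,-\ka_m^2$, repeated according to multiplicity, with $\ka_j>0$.

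\bigskip
We fix a real normalized $\varphi\in\mathfrak h$ with $H^a\varphi=E_0\varphi$, and we set
$$
e_k=e^{ikx_3}\varphi(y),\qquad \psi=I\varphi .
$$
Let $\TT$ be the set of $k>0$ such that $E_0+k^2$ is a threshold or an eigenvalue of $H$, computed without statistics. We use the following result of \cite{PSS}. The set of thresholds and eigenvalues is closed and countable, and $\jap X^{-1}(H-\zeta)^{-1}\jap X^{-1}$ extends norm continuously from $\Im\zeta>0$ to the real points outside this set.

For $k\in(0,\infty)\setminus\TT$, Lemma \ref{lem-bv} below allows us to define
$$
F(k)=\jap{Ie_k,(L-k^2-i0)^{-1}Ie_k},\qquad \sigma(k)=k^{-1}\Im F(k)\geq0 .
$$
The direct forward amplitude is $f=f_B+F/4\pi$, and the formula for $\sigma$ is the optical theorem (see \cite{JKW} for its link with the time-dependent definition of \cite{ES}). The Born term $f_B=-(4\pi)^{-1}\int\jap{\varphi,I\varphi}_{\mathfrak h}\,dx$ does not depend on $k$ and will play no role.

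\begin{thm}\label{th1}
Under Assumptions \ref{assA} and \ref{assB}, one has $\int_0^\infty t^2\jap t^{-2}\sigma(t)\,dt<\infty$. Moreover, there are $\rho_0\geq0$ and $\rho_1,\dots,\rho_m\in\re$ such that the function
\begin{equation}\label{disp}
\sum_{j=1}^m\frac{\rho_j}{k^2+\ka_j^2}-\frac{\rho_0}{k^2}+\frac2\pi\int_0^\infty\frac{t^2\sigma(t)}{t^2-k^2}\,dt\qquad(\Im k>0)
\end{equation}
extends continuously to $(0,\infty)\setminus\TT$ and equals $F(k)$ there.

If $L\geq c_0\jap X^{-2}$, then the pole terms are absent, and one has the sum rule
\begin{equation}\label{sumrule}
\frac2\pi\int_0^\infty\sigma(t)\,dt=\sup_{0\neq v\in\HH^1}\frac{|\jap{\psi,v}|^2}{\jap{v,Lv}}<\infty .
\end{equation}
\end{thm}

Now take an electron and a hydrogen atom with fixed nucleus. Then $y\in\re^3$, $E_0=-1$, $\varphi(y)=\pi^{-1/2}e^{-|y|}$, and
$$
H=-\Delta_x-\Delta_y-\frac2{|x|}-\frac2{|y|}+\frac2{|x-y|},\qquad I=\frac2{|x-y|}-\frac2{|x|},
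$$
on $L^2(\re^6)$. For a function $u$ on $\re^6$ we write $u'(x,y)=u(-y,-x)$. This operation commutes with $H$. With the bilinear pairing $(u,v)=\int uv\,dX$, the forward exchange amplitude is
$$
g(k)=g_B(k)+\frac1{4\pi}\big(I'e_k',(L-k^2-i0)^{-1}Ie_k\big),\qquad g_B(k)=-\frac1{4\pi}(e_k',Ie_k).
$$
Since $(\varphi*\varphi)(x)=e^{-|x|}(1+|x|+|x|^2/3)$, an elementary computation gives
\begin{equation}\label{gB}
g_B(k)=\frac{32}{3(1+k^2)^3}-\frac{8}{3(1+k^2)^2}-\frac2{1+k^2}.
\end{equation}
Here all the $\ka_j$ are smaller than $1$, because $H\geq-2+2|x-y|^{-1}$.

\begin{thm}\label{th2}
For every $\gamma\in(0,1)$ there is $q>0$ such that $g$ is the boundary value on $(0,q)\setminus\TT$ of a function holomorphic in
$$
\Omega=\{0<\Im k<\gamma,\ |\Re k|<q\}\setminus\{i\ka_1,\dots,i\ka_m\}.
$$
This continuation is real at $k=i\ka$ for $\max_j\ka_j<\ka<1$, and
$$
\liminf_{\ka\to1_-}\,(1-\ka)^3g(i\ka)\geq\frac4e>\frac43=\lim_{\ka\to1_-}(1-\ka)^3g_B(i\ka).
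$$
\end{thm}

\begin{rem}
Assumption \ref{assB} holds when all the other cluster decompositions have their threshold above $E_0$, and also in some degenerate cases (Proposition \ref{prop-crit}). Both assumptions are satisfied by the positron--hydrogen, electron--hydrogen and positron--helium systems. We do not treat targets for which a rearrangement channel is open at $k=0$; see \cite{Dr} for a physical discussion.
\end{rem}

\begin{rem}
The integral in (\ref{GK}) and the bound state poles are holomorphic near $k=i$. By Theorem \ref{th1}, so is $f-f_B$. Theorem \ref{th2} therefore shows that (\ref{GK}) is false for $f+cg$ whenever $c\neq0$. This covers the singlet amplitude $f+g$, the triplet amplitude $f-g$, and the spin average $f-g/2$.
\end{rem}

\begin{rem}
The term $\rho_0/k^2$ allows for a pole exactly at the threshold $E_0$, where no regularity is assumed. The higher thresholds and the embedded eigenvalues contribute no such term.
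\end{rem}

\begin{rem}
We do not prove an upper bound for $g$ near $k=i$, and we do not determine whether this point is a branch point.
\end{rem}

\section{Preliminaries}\label{sec-prelim}

Let $K\geq0$ be twice the negative part of $L-c_0\jap X^{-2}$. It has finite rank, and
$$
L_+:=L+K\geq c_0\jap X^{-2}+K/2 .
$$
For $u\in\HH^1$ and $b\in\HH$, we set
$$
\|u\|_+=\jap{u,L_+u}^{1/2},\qquad \|b\|_*=\sup\{|\jap{b,u}|\,;\ \|u\|_+\leq1\}.
$$
By the Cauchy--Schwarz inequality, for $v\in\HH^2$ we have
\begin{equation}\label{norms}
\|b\|_*\leq C\|\jap Xb\|,\quad \|L_+v\|_*\leq\|v\|_+,\quad\|Kv\|_*\leq2\|v\|_+,\quad\|Lv\|_*\leq C\|v\|_{\HH^1}.
\end{equation}
We endow the space $\BB=L\HH^2+\HH_1$ with the norm $\|\cdot\|_*$. Approximating $v\in\HH^2$ by compactly supported functions, we see that $\HH_1$ is dense in $\BB$. The range of $K$ is spanned by eigenfunctions of $L-c_0\jap X^{-2}$ with non-zero eigenvalues, so it lies in $\BB$. Hence $L_+\HH^2\subset\BB$, too.

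\bigskip
Let $\Pi$ be the eigenprojection of $H^a$ at $E_0$, and let $\Sc$ be the space of $w\in\mathfrak h$ such that $\jap y^Nw\in H^2$ for all $N$. By the Combes--Thomas argument \cite{CTh}, the range of $\Pi$ lies in $\Sc$, and $(H^a-E_0+\lambda)^{-1}(1-\Pi)$ acts on $\Sc$ and depends smoothly on $\lambda\geq0$. We set $P=2D_{x_3}=-2i\partial_{x_3}$.

The next lemma removes the dipole part of the interaction, as in the finiteness proofs of \cite{CTi,JKW}.

\begin{lem}\label{lem-source}
One has
\begin{equation}\label{estI}
\|\jap X^2Iu\|\leq C\big(\|\jap y^2u\|+\|\jap y^2\nabla_xu\|\big).
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] the map $\xi\mapsto e^{i\xi\cdot x}\psi$ is continuous from $\re^3$ to $\BB$;
\item[(ii)] $\psi=(L+kP)\chi+r_k$, where $\chi\in\HH^2$, and $r_k\in\HH_1$ is affine in $k$;
\item[(iii)] $\|(\Delta w)\varphi\|_*\leq C\|w\|_{H^1}$ for all $w\in H^2(\re^3_x)$.
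\end{itemize}
\end{lem}

\begin{proof}
Let $\Gamma=\{|x|\geq1,\ |y|\leq c|x|\}$, with $c>0$ small. On $\Gamma$, neutrality and Taylor's formula give
\begin{equation}\label{dipole}
I=\theta(x)\cdot d(y)+O(\jap y^2|x|^{-3}),\qquad\theta(x)=x\jap x^{-3},
\end{equation}
where $d:\re^n\to\re^3$ is linear and invariant under the permutations of identical particles inside each cluster. Thus $\jap X^2|I|\leq C\jap y$ on $\Gamma$. Outside $\Gamma$ we have $\jap X\leq C\jap y$, and we use Hardy's inequality in $x$. This proves (\ref{estI}).

The same splitting shows that $\psi-\theta\cdot d\varphi\in\HH_1$. On $\Gamma$ this follows from (\ref{dipole}), and outside $\Gamma$ we use $\jap X\leq C\jap y^3\jap x^{-2}$.

By parity, $\Pi d\varphi=0$. We can therefore define, for $\lambda\geq0$,
$$
\chi_\lambda=\theta(x)\cdot(H^a-E_0+\lambda)^{-1}d\varphi\in\HH^2 .
$$
The functions $\nabla_x\chi_\lambda$, $\Delta_x\chi_\lambda$ and, by (\ref{estI}), $I\chi_\lambda$ belong to $\HH_1$ and depend continuously on $\lambda$. For $\lambda=\xi^2$,
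$$
L(e^{i\xi\cdot x}\chi_\lambda)=e^{i\xi\cdot x}\big(\theta\cdot d\varphi+(-\Delta_x-2i\xi\cdot\nabla_x+I)\chi_\lambda\big).
$$
With (\ref{norms}), this gives (i). It also gives (ii), with $\chi=\chi_0$. Finally, (iii) follows from $-(\Delta w)\varphi=L(w\varphi)-Iw\varphi$, (\ref{norms}) and (\ref{estI}).
\end{proof}

\begin{lem}\label{lem-bv}
Let $J\subset(0,\infty)\setminus\TT$ be compact. For $l=1,2$, let $b_l=(L-k^2)v_l+r_l$, where $v_l\in\HH^2$ and $r_l\in\HH_1$ depend continuously on $k\in J$. Then $\jap{b_1,(L-k^2-z)^{-1}b_2}$ converges uniformly on $J$ as $z\to0$ in any sector $\Im z\geq|z|/C$.
\end{lem}

\begin{proof}
With $R=(L-k^2-z)^{-1}$, we have
$$
\jap{b_1,Rb_2}=\jap{v_1,(1+zR)b_2}+\jap{r_1,(1+zR)v_2}+\jap{r_1,Rr_2}.
$$
The last term converges by \cite{PSS}. The operators $zR$ are uniformly bounded. For $r\in\HH_1$ we have $\|zRr\|^2=|z|^2\Im\jap{r,Rr}/\Im z=O(|z|)$. Hence $zR\to0$ uniformly on compact subsets of $\HH$, and uniformly in $k\in J$.
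\end{proof}

By Lemma \ref{lem-source} (ii), the function $Ie_k$ has the required form. So $F$ is well defined, and by symmetry so is $g$.

\section{The conjugated operator}\label{sec-conj}

For $\ep>0$ and $\Im k\geq0$, we set $z=\ep(ik-1)$ and
$$
T_\ep(k)=L+\ep+k(P-i\ep)=e^{-ikx_3}(L-k^2-z)e^{ikx_3},
$$
with domain $\HH^2$. The regularization is chosen so that $T_\ep$ is still linear in $k$.

\subsection{Estimates for the non-negative part}

\begin{lem}\label{lem-G}
For $\Im k\geq0$, the operator $T_\ep(k)+K$ has a bounded inverse $G_\ep(k)$. For $k\neq0$ and $\Im k>0$ respectively, one has
$$
\|G_\ep(k)\|\leq\frac1{\ep|k|},\qquad\|G_\ep(k)b\|_+\leq\frac{|k|}{\Im k}\|b\|_* .
$$
\end{lem}

\begin{proof}
The case $k=0$ is clear. Otherwise,
$$
-\Im\jap{u,k^{-1}(T_\ep(k)+K)u}=\frac{\Im k}{|k|^2}\big(\|u\|_+^2+\ep\|u\|^2\big)+\ep\|u\|^2 .
$$
This bounds from below both the operator and its adjoint, whose domain is also $\HH^2$. The two estimates follow from the same identity.
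\end{proof}

The following lemma is the reason why no subtraction appears in (\ref{disp}). We set $\Sigma=\{\Im k\geq|k|/2\}$.

\begin{lem}\label{lem-high}
For every $b\in\BB$, one has $\|G_\ep(k)b\|_+\to0$ as $\ep+|k|^{-1}\to0$ with $k\in\Sigma$.
\end{lem}

\begin{proof}
By Lemma \ref{lem-G}, the set $\mathcal N$ of all $b$ with this property is a closed subspace of $\BB$. If $w\in\HH^2$ and $w,Pw\in\HH_1$, the identity $kPw=(T_\ep(k)+K)w-L_+w+zw$ gives
$$
\|G_\ep(k)Pw\|_+\leq|k|^{-1}\big(3\|w\|_++2|z|\,\|w\|_*\big).
$$
Thus $Pw\in\mathcal N$.

Now let $b=\alpha(x)\beta(y)$, with $\widehat\alpha\in C_0^\infty(\re^3\setminus0)$ and $\beta\in\Sc$. Such functions span a dense subspace of $\HH_1$, because $C_0^\infty(\re^3\setminus0)$ is dense in $H^1(\re^3)$. So it is enough to show that $b\in\mathcal N$.

Define $v$ by its Fourier transform in $x$,
$$
\widehat v(\xi)=\widehat\alpha(\xi)(\xi^2+H^a-E_0)^{-1}\beta .
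$$
It is a Schwartz function of $x$ with values in $\Sc$, and $b=(L-I)v$. Let $M$ be the mean of the $N$ translations of $x_3$ by $s,2s,\dots,Ns$. Then $\alpha-M\alpha$ is the $x_3$-derivative of a Schwartz function, so that $b-Mb\in\mathcal N$. On the other hand, $Mb=LMv-IMv$, and by (\ref{norms}),
$$
\|Mb\|_*\leq C\|Mv\|_{\HH^1}+C\|\jap XIMv\|.
$$
As $s\to\infty$, the first term tends to $CN^{-1/2}\|v\|_{\HH^1}$. The second one tends to $0$, by (\ref{estI}) applied to $\jap x^{-1}Mv$. Since $N$ is arbitrary, $b\in\mathcal N$.
\end{proof}

\subsection{The contribution of the bound states}

From now on, $\ep\leq\ep_0$, where $\ep_0<\ka_j^2$ for all $j$. We define $\ka_{j,\ep}\in(0,\ka_j)$ as the positive root of $\ka^2+\ep\ka+\ep=\ka_j^2$. The next proof is a variant of Pontryagin's count of non-real eigenvalues \cite{Po}.

\begin{lem}\label{lem-poles}
The function $T_\ep(k)^{-1}$ is meromorphic near the closed upper half-plane. Its only poles in this half-plane are the points $i\ka_{j,\ep}$, and they are simple.
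\end{lem}

\begin{proof}
For real $k$ the operator $T_\ep(k)$ is invertible, since $\Im z\neq0$ if $k\neq0$, and $-\ep\notin\operatorname{spec}L$. As $K$ has finite rank, Lemma \ref{lem-G} and the analytic Fredholm theorem show that $T_\ep^{-1}$ is meromorphic, with principal parts of finite rank.

Write $T_\ep(k)=(L+\ep)(1-kS)$, where $S=-(L+\ep)^{-1}(P-i\ep)$ is bounded on $\HH^2$. The poles are the inverses of the eigenvalues of $S$ in the lower half-plane. Let $\mathcal E$ be the sum of the root spaces of finitely many of these eigenvalues. For $u\in\mathcal E\setminus0$, the function $u(t)=e^{-itS}u$ tends to $0$ as $t\to+\infty$, and
$$
\frac d{dt}\jap{u(t),(L+\ep)u(t)}=2\Re\jap{u(t),i(P-i\ep)u(t)}=2\ep\|u(t)\|^2>0 .
$$
Hence $L+\ep$ is negative definite on $\mathcal E$, and $\dim\mathcal E\leq m$.

Let $\phi_1,\dots,\phi_m$ be orthonormal, with $L\phi_j=-\ka_j^2\phi_j$. The essential spectrum of $L$ lies in $[0,\infty)$, so $e^{\ka\jap X}\phi_j\in\HH^2$ for all $\ka<\ka_j$ (see \cite{CTh,Ag}). Thus $e^{\ka_{j,\ep}x_3}\phi_j$ belongs to the kernel of $T_\ep(i\ka_{j,\ep})$. These are $m$ independent eigenvectors of $S$. Consequently, in the lower half-plane $S$ has no other eigenvalue and no non-trivial Jordan block.
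\end{proof}

For $b\in\BB$, let $c_p$ be the residue of $k\jap{b,T_\ep(k)^{-1}b}$ at $p$, where $p$ runs over the distinct points among the $i\ka_{j,\ep}$. We define $h_\ep$ by
\begin{equation}\label{split}
k\jap{b,T_\ep(k)^{-1}b}=\sum_p\Big(\frac{c_p}{k-p}+\frac{\overline{c_p}}{k-\overline p}\Big)+h_\ep(k).
\end{equation}
A Herglotz function is a holomorphic function on $\{\Im k>0\}$ with non-negative imaginary part. Every such function satisfies
\begin{equation}\label{herg}
|h(k)|\leq C|h(i)|\,(1+|k|^2)/\Im k .
\end{equation}

\begin{prop}\label{prop-unif}
The function $h_\ep$ is a Herglotz function. If $\ep_0$ is small enough, then
\begin{equation}\label{unif}
\sum_p|c_p|+|h_\ep(i)|\leq C\|b\|_*^2,
\end{equation}
with $C$ independent of $b$ and $\ep$. On any bounded subset of $\{\Im k>0\}$ at positive distance from the $i\ka_j$, one has, uniformly for small $\ep$,
\begin{equation}\label{resbound}
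\|T_\ep(k)^{-1}b\|_+\leq\frac{C}{|k|\Im k}\|b\|_* .
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem-G}, $\|T_\ep(k)^{-1}\|\leq2/(\ep|k|)$ for large $|k|$. Thus $h_\ep$ is holomorphic and bounded on the closed half-plane. For real $k$, the sum in (\ref{split}) is real, and
$$
\Im h_\ep(k)=\ep k^2\|T_\ep(k)^{-1}b\|^2\geq0 .
$$
The Poisson formula shows that $h_\ep$ is a Herglotz function.

Apply Lemma \ref{lem-high} to a basis of the range of $K$. For $\ep_0$ small and $k\in\Sigma$ large, we get $\|G_\ep(k)Kv\|_+\leq\frac12\|v\|_+$. Since $T_\ep^{-1}=G_\ep+G_\ep KT_\ep^{-1}$, for such $k$ we obtain
\begin{equation}\label{largek}
\|T_\ep(k)^{-1}b\|_+\leq2\|G_\ep(k)b\|_+\leq4\|b\|_* .
\end{equation}
So the left-hand side of (\ref{split}) is $O(\|b\|_*^2)$ on a fixed disc.

If (\ref{unif}) were false, there would be a sequence of pairs $(\ep,b)$ along which its left-hand side equals $1$ and $\|b\|_*\to0$. By (\ref{herg}) we may assume that $\ep$, the $c_p$ and $h_\ep$ converge. The limits of the points $p$ are distinct and lie in the open half-plane. The limit of the right-hand side of (\ref{split}) vanishes on the disc, hence identically. Then the limits of the $c_p$ and of $h_\ep$ all vanish, which is a contradiction.

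Finally, on a set as in the statement, (\ref{split})--(\ref{unif}) and polarization give
$$
|\jap{b_1,T_\ep(k)^{-1}b}|\leq\frac{C\|b_1\|_*\|b\|_*}{|k|\Im k}.
$$
The choice $b_1=L_+T_\ep(k)^{-1}b$ yields (\ref{resbound}).
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec-proof1}

We set $F_\ep(k)=\jap{\psi,T_\ep(k)^{-1}\psi}$. By Lemma \ref{lem-bv}, $F_\ep\to F$ locally uniformly on $(0,\infty)\setminus\TT$. By (\ref{resbound}) and Lemma \ref{lem-conv}, $F_\ep$ also converges in the upper half-plane minus the $i\ka_j$. The limit is a holomorphic function with continuous boundary values $F$ on $(0,\infty)\setminus\TT$, and we still denote it by $F$.

By Cauchy's formula, the $c_p$ and $h_\ep$ associated with $b=\psi$ converge as well. Let $h$ be the limit of $h_\ep$. It is a Herglotz function. By (\ref{largek}) and Lemma \ref{lem-high}, $F(i\ka)\to0$ as $\ka\to+\infty$. Therefore $h(i\ka)=o(\ka)$.

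Complex conjugation transforms $T_\ep(k)$ into $T_\ep(-\overline k)$, and $\psi$ is real. Thus $F(-\overline k)=\overline{F(k)}$. It follows that the residues of $kF(k)$ are real, and that $h(-\overline k)=-\overline{h(k)}$.

Consequently, in the Nevanlinna representation of $h$, the measure $\nu$ is even, and the constant and linear terms vanish. We obtain
\begin{equation}\label{nev}
F(k)=\sum_{j=1}^m\frac{\rho_j}{k^2+\ka_j^2}+\int_\re\frac{d\nu(t)}{t^2-k^2},\qquad\int_\re\frac{d\nu(t)}{1+t^2}<\infty,
\end{equation}
with $\rho_j\in\re$ and $\nu\geq0$. On $(0,\infty)\setminus\TT$, the Stieltjes inversion formula gives
$$
d\nu=\pi^{-1}t\Im F(t)\,dt=\pi^{-1}t^2\sigma(t)\,dt .
$$
We set $\rho_0=\nu(\{0\})$. Since $\TT$ is countable, (\ref{disp}) now follows from the next lemma.

\begin{lem}
For every $t>0$, one has $\nu(\{t\})=0$.
\end{lem}

\begin{proof}
By (\ref{nev}), $\nu(\{t\})=t\lim_{\delta\to0_+}\delta|F(t+i\delta)|$. Take $k_l=t+i\delta_l$ with $\delta_l\to0_+$. Then choose $\ep_l\to0$ such that $|F_{\ep_l}(k_l)-F(k_l)|\leq1$, and set
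$$
u_l=\delta_lT_{\ep_l}(k_l)^{-1}\psi,\qquad w_l(x)=\jap{\varphi,u_l(x,\cdot)}_{\mathfrak h},\qquad S_l(\xi)=\jap{e^{i\xi\cdot x}\psi,u_l}.
$$
By (\ref{resbound}), $\|u_l\|_+$ is bounded. By Lemma \ref{lem-source} (i), the $S_l$ are locally bounded and equicontinuous. By Lemma \ref{lem-source} (iii), $\xi^2\jap\xi^{-1}\widehat w_l$ is bounded in $L^2(\re^3)$. Passing to a subsequence, we may assume that $S_l\to S_\infty$ locally uniformly, and that $\widehat w_l$ has a weak limit $\omega$ in $L^2_{\rm loc}(\re^3\setminus0)$.

We project the equation $T_{\ep_l}(k_l)u_l=\delta_l\psi$ on $\varphi$ and take the Fourier transform in $x$. With $U=\jap{\varphi,\psi}_{\mathfrak h}\in L^2(\re^3)$, this gives
$$
\big(\xi^2+2k_l\xi_3-\ep_l(ik_l-1)\big)\widehat w_l+S_l=\delta_l\widehat U .
$$
In the limit, $S_\infty=-(\xi^2+2t\xi_3)\,\omega$ on $\re^3\setminus0$.

The function $(\xi^2+2t\xi_3)^{-1}$ is not square integrable near any point of the sphere $\{\xi^2+2t\xi_3=0\}$. So the continuous function $S_\infty$ vanishes on this sphere minus the origin, and hence also at the origin. Since $S_l(0)=\delta_lF_{\ep_l}(k_l)$, the lemma follows.
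\end{proof}

It remains to prove the sum rule. If $L\geq c_0\jap X^{-2}$, then $K=0$ and $m=0$, and Lemma \ref{lem-G} gives $|F(i\ka)|\leq\|\psi\|_*^2$ for all $\ka>0$. Thus $\rho_0=0$, and by monotone convergence,
$$
\frac2\pi\int_0^\infty\sigma(t)\,dt=\lim_{\ka\to0_+}F(i\ka)\leq\|\psi\|_*^2 .
$$
Conversely, let $u=T_\ep(i\ka)^{-1}\psi$ with $\ka\leq1$. Then $\|u\|_+^2\leq\Re\jap{u,T_\ep(i\ka)u}=F_\ep(i\ka)$. For compactly supported $v\in\HH^2$, we deduce
$$
|\jap{v,\psi}|=|\jap{T_\ep(i\ka)^*v,u}|\leq\big(\|v\|_++C_v(\ka+\ep)\big)F_\ep(i\ka)^{1/2}.
$$
Such $v$ are dense in $\HH^1$. Letting $\ep\to0$ and then $\ka\to0$, we obtain the reverse inequality. This proves (\ref{sumrule}) and Theorem \ref{th1}. \qed

\section{Proof of Theorem \ref{th2}}\label{sec-proof2}

In this section we write $\ka=\Im k$ and $E=k^2-1+z$. We introduce the scattered wave
$$
\Psi=e^{ikx_3}T_\ep(k)^{-1}\psi .
$$
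It satisfies $(H-E)\Psi=Ie_k$, and hence $(H-E)\Psi'=I'e_k'$. For real $k>0$, we set $Y_\ep(k)=(I'e_k',\Psi)$. By Lemma \ref{lem-bv}, $Y_\ep\to4\pi(g-g_B)$ locally uniformly outside $\TT$.

\subsection{Continuation of the exchange amplitude}

Fix $\gamma<\beta<1$, and choose $\eta,q>0$ with $2\eta+q^2\leq(1-\beta^2)/2$. Let $W$ be equal to $4$ on the ball of radius $2/\eta$ in $\re^3$, and to $0$ outside it. We write $W_x=W(x)$ and $W_y=W(y)$. Since $2/|x|\leq1/(4|x|^2)+W(x)+\eta$, Hardy's inequality gives
$$
\widetilde H:=H+W_x+W_y\geq-2\eta .
$$
For $|\Re k|<q$ and $\ka\geq0$, the operator $\widetilde T=T_\ep(k)+W_x+W_y$ has real part at least $1-2\eta-q^2>0$, so it is invertible. As in Faddeev's method \cite{Fa}, we split $\Psi=\Psi_1+\Psi_2$, with
$$
\Psi_1=e^{ikx_3}\widetilde T^{-1}e^{-ikx_3}(Ie_k+W_y\Psi),\qquad\Psi_2=e^{ikx_3}\widetilde T^{-1}e^{-ikx_3}W_x\Psi .
$$
Then $(\widetilde H-E)\Psi_1=Ie_k+W_y\Psi$ and $(\widetilde H-E)\Psi_2=W_x\Psi$. In particular,
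\begin{equation}\label{Psi2}
(H-E)\Psi_2=W_x\Psi_1-W_y\Psi_2 .
\end{equation}
For real $k>0$, all these functions are in $H^2$, and an integration by parts gives
\begin{equation}\label{Yeps}
Y_\ep(k)=(I'e_k',\Psi_1)+(\Psi',W_x\Psi_1-W_y\Psi_2).
\end{equation}
We now show that the right-hand side makes sense for $k\in\Omega$.

\bigskip
We use Agmon's identity \cite{Ag}: for a real Lipschitz weight $\omega$,
\begin{equation}\label{agmon}
\Re\jap{e^{2\omega}u,(\widetilde H-E)u}=\jap{e^\omega u,(\widetilde H-|\nabla\omega|^2-\Re E)e^\omega u}.
\end{equation}
We apply it to $\Psi_1$ and to $\Psi_2$, with
$$
\omega=\min(\omega_0,\ka x_3+N)-\log(\Lambda+|X|),
$$
where $\omega_0=\ka x_3+\beta|y|$ for $\Psi_1$, and $\omega_0=\beta|x|$ for $\Psi_2$. For a large fixed $\Lambda$, we have $|\nabla\omega|^2\leq\ka^2+\beta^2+(1-\beta^2)/4$. Since $-\Re E\geq1+\ka^2-q^2$, the operator on the right of (\ref{agmon}) is at least $(1-\beta^2)/4$. Moreover, $e^{\beta|y|}\psi\in L^2$. Letting $N\to\infty$, we obtain
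\begin{equation}\label{weights}
\|\jap X^{-1}e^{\ka x_3+\beta|y|}\Psi_1\|+\|\jap X^{-1}e^{\beta|x|}\Psi_2\|+\|\jap X^{-1}e^{-\ka y_3}\Psi'\|\leq CM,
\end{equation}
where $M=1+\|T_\ep(k)^{-1}\psi\|_+$. The bound on $\Psi'$ comes directly from $L_+\geq c_0\jap X^{-2}$.

\bigskip
Since $|e_k'|\leq e^{\ka y_3-|x|}$ and $\ka<\gamma<\beta<1$, the integrals in (\ref{Yeps}) converge, with exponentially small tails, and they are $O(M^2)$. For fixed $\ep$, the functions $\Psi_1,\Psi_2,\Psi'$ depend holomorphically on $k$ in $L^2_{\rm loc}$, up to the real axis and away from the $i\ka_{j,\ep}$. Thus (\ref{Yeps}) continues $Y_\ep$ holomorphically.

By (\ref{resbound}), $|Y_\ep(k)|\leq C(|k|\Im k)^{-2}$ away from the $i\ka_j$, uniformly for small $\ep$. Lemma \ref{lem-conv} shows that $Y_\ep$ converges in $\Omega$ to a holomorphic continuation of $4\pi(g-g_B)$. Together with (\ref{gB}), this proves the first assertion of Theorem \ref{th2}.

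\subsection{A positive formula at imaginary momentum}

Let $k=i\ka$, with $\max_j\ka_j<\ka<\gamma$. Then $e_k$ and $e_k'$ are positive, and
$$
E=-1-\ka^2-\mu<\inf\operatorname{spec}H,\qquad\mu=\ep(1+\ka).
$$
The resolvent $R=(H-E)^{-1}$ has a positive symmetric kernel. We let it act on non-negative functions by monotone convergence.

\begin{lem}\label{lem-pos}
One has $4\pi g(i\ka)=\lim_{\ep\to0}\mu^2(e_k',Re_k)$.
\end{lem}

\begin{proof}
Fix $\ep$, and take $\lambda\in(\ka,\beta)$ with $\lambda^2<\ka^2+\mu$. If $\Pi_d$ is the projection on the negative eigenspaces of $L$, then
$$
H-E\geq(\ka^2+\mu)(1-\Pi_d)+(\ka^2-\max_j\ka_j^2)\Pi_d .
$$
Also $\|1_{|X|>r}\Pi_d\|\to0$ as $r\to\infty$. Hence $H-E-\lambda^21_{|X|>r}$ has a positive lower bound for large $r$. Agmon's identity, with the weights $\pm\lambda(|X|-r)_+$, shows that $R$ is bounded on both spaces $e^{\pm\lambda|X|}L^2$.

Local elliptic estimates extend all our weighted bounds to the derivatives of order at most two, and this justifies the integrations by parts below. In particular, by duality, $H-E$ is injective on $e^{\lambda|X|}L^2$.

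The function $\Phi=e_k-\Psi$ lies in $e^{\lambda|X|}L^2$ and satisfies $(H-E)\Phi=\mu e_k$. Therefore $\Phi=\mu Re_k$. In the same way, (\ref{Psi2}) and (\ref{weights}) show that $\Psi_2\in e^{-\lambda|X|}L^2$. We can then undo the integration by parts in (\ref{Yeps}), and we find $Y_\ep(i\ka)=(I'e_k',\Psi)$.

The products $e_k'e_k$, $e_k'\Psi_1$ and $e_k'\Psi_2$ decay exponentially in the $L^2$ sense. Using $(H-E)e_k'=(I'+\mu)e_k'$ and $(H-E)e_k=(I+\mu)e_k$, we get $(I'e_k',e_k)=(e_k',Ie_k)$, and
$$
4\pi g_B(i\ka)+Y_\ep(i\ka)=-(I'e_k',\Phi)=\mu(e_k',\Phi)-\mu(e_k',e_k).
$$
The last term tends to $0$ with $\ep$.
\end{proof}

In particular, $g(i\ka)$ is real. Write $I=I_+-I_-$ with $I_\pm=\max(\pm I,0)$, and set $R^\flat=(H+I_-'-E)^{-1}$. The identity $R=R^\flat+R^\flat I_-'R$ involves only positive kernels. Thus,
\begin{equation}\label{lower1}
4\pi g(i\ka)\geq\liminf_{\ep\to0}\int(\mu R^\flat e_k')\,I_-'\,(\mu Re_k)\,dX .
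\end{equation}

\subsection{The long range correction}

Let $X_t=(x_t,y_t)$ be the diffusion starting at $X=(x,y)$ and defined by
$$
dx_t=-2\ka\,\mathbf e_3\,dt+\sqrt2\,dB^1_t,\qquad dy_t=-2\frac{y_t}{|y_t|}\,dt+\sqrt2\,dB^2_t,
$$
where $B^1,B^2$ are independent Brownian motions and $\mathbf e_3=(0,0,1)$. Its drift is $2\nabla\log e_k$, and $(H-I+1+\ka^2)e_k=0$. For $V=I$ or $V=I_+$, the Feynman--Kac and Girsanov formulas (see \cite{Si}) and Jensen's inequality give
\begin{equation}\label{FK}
e^{-t(H-I+V+1+\ka^2)}e_k=e_k\,\EE\exp\Big(-\int_0^tV(X_s)\,ds\Big)\geq e_k\exp\Big(-\int_0^t\EE V(X_s)\,ds\Big).
\end{equation}
We set $\delta=1-\ka$, and we parametrize the region $\{x_3<0<y_3\}$ by
\begin{equation}\label{param}
x=(\delta^{-1/2}\tilde x,-a/\delta),\qquad y=(\delta^{-1/2}\tilde y,b/\delta),\qquad a,b>0,\quad\tilde x,\tilde y\in\re^2 .
\end{equation}

\begin{lem}\label{lem-J}
In this region, the integral $J_V(X)=\int_0^\infty\EE V(X_t)\,dt$ converges absolutely. As $\delta\to0$ with $a,b,\tilde x,\tilde y$ fixed,
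$$
J_I\to\frac b{a+b}-\log\frac{a+b}a,\qquad J_{I_+}\to0 .
$$
\end{lem}

\begin{proof}
The path without noise is $\overline X_t=(\overline x_t,\overline y_t)$, where
$$
\overline x_t=x-2\ka t\,\mathbf e_3,\qquad\overline y_t=(1-2t/|y|)_+\,y .
$$
The subdifferential of $y\mapsto|y|$ is monotone. Hence It\^o's formula gives $\EE|y_t-\overline y_t|^2\leq6t$.

The vector $\Xi=x_t-\overline x_t$ is Gaussian and independent of $y_t$. Uniformly in $v\in\re^3$, it satisfies
$$
\EE\,|\Xi+v|^{-1}\leq Ct^{-1/2},\qquad\EE\,|\Xi|^2|\Xi+v|^{-1}\leq Ct^{1/2}.
$$
Let $Z$ be $x_t$ or $x_t-y_t$, and let $\overline Z$ be its value without noise. Conditioning on $y_t$, we obtain
$$
\EE\Big|\frac1{|Z|}-\frac1{|\overline Z|}\Big|\leq\frac1{|\overline Z|^2}\,\EE\Big(|Z-\overline Z|+\frac{|Z-\overline Z|^2}{|Z|}\Big)\leq\frac{C\sqrt t}{|\overline Z|^2}.
$$
The third component of $\overline Z$ shows that $|\overline Z|\geq a/\delta+2\ka t$. Therefore,
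$$
\int_0^\infty\EE\,|V(X_t)-V(\overline X_t)|\,dt\leq C\ka^{-3/2}\sqrt{\delta/a}.
$$

Next, $I(\overline X_t)=0$ for $t\geq|y|/2$, and $|I(\overline X_t)|\leq4\delta/a$ for all $t$. For $t=s/\delta$ with $0\leq s<b/2$,
$$
\delta^{-1}I(\overline X_t)\to\frac2{a+b}-\frac2{a+2s}\leq0 .
$$
Since $\delta|y|\to b$, both limits follow by dominated convergence.
\end{proof}

We multiply (\ref{FK}) by $\mu e^{-\mu t}$ and integrate in $t$. The region $\{x_3<0<y_3\}$ is invariant under $(x,y)\mapsto(-y,-x)$, and $H+I_-'=H-I'+I_+'$. So in this region we get
$$
\liminf_{\ep\to0}\mu Re_k\geq e_k\exp(-J_I),\qquad\liminf_{\ep\to0}\mu R^\flat e_k'\geq e_k'\exp(-J_{I_+}').
$$
By (\ref{lower1}) and Fatou's lemma,
$$
4\pi g(i\ka)\geq\int_{x_3<0<y_3}e_k\,e_k'\,I_-'\exp(-J_I-J_{I_+}')\,dX .
$$
Since $\gamma$ was arbitrary, this holds for all $\ka\in(\max_j\ka_j,1)$.

In the variables (\ref{param}), we have $dX=\delta^{-4}\,da\,db\,d\tilde x\,d\tilde y$. As $\delta\to0$,
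$$
e_ke_k'\to\frac1\pi\exp\Big(-a-b-\frac{|\tilde x|^2}{2a}-\frac{|\tilde y|^2}{2b}\Big),\qquad\delta^{-1}I_-'\to\frac{2a}{b(a+b)},
$$
and by Lemma \ref{lem-J},
$$
\exp(-J_I-J_{I_+}')\to\frac{a+b}a\,e^{-b/(a+b)}.
$$
We apply Fatou's lemma once more, integrate in $\tilde x$ and $\tilde y$, and set $a+b=s$, $b=s\tau$. This gives
\begin{align*}
\liminf_{\delta\to0}\delta^3g(i\ka)&\geq\int_0^\infty\!\!\int_0^\infty2a\,e^{-a-b-b/(a+b)}\,da\,db\\
&=2\int_0^\infty s^2e^{-s}\,ds\int_0^1(1-\tau)e^{-\tau}\,d\tau=\frac4e .
\end{align*}
By (\ref{gB}), $\delta^3g_B(i\ka)\to4/3$. This completes the proof of Theorem \ref{th2}. \qed

\appendix
\vskip 1cm
\centerline{\bf APPENDIX}

\section{A criterion for Assumption \ref{assB}}\label{appA}

Let $\mathfrak G$ be the group of permutations for which statistics are imposed. Let $b$ be a decomposition into at least two clusters, with intercluster coordinates $x_b$, internal coordinates $y_b$ and intercluster interaction $I_b$. We denote by $\mathfrak G_b\subset\mathfrak G$ the subgroup that preserves each cluster of $b$. The internal Hamiltonian $H^b$ acts on the functions having the prescribed symmetry under $\mathfrak G_b$, and we set $E_b=\inf\operatorname{spec}H^b$.

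We call $b$ critical if it has two clusters, satisfies Assumption \ref{assA}, and has $E_b=E_0$. The following proposition is a version of the finiteness theorems for the discrete spectrum that go back to Zhislin \cite{Zh}.

\begin{prop}\label{prop-crit}
If $E_b>E_0$ for every non-critical $b$, then Assumption \ref{assB} holds.
\end{prop}

\begin{proof}
The planes $\{y_b=0\}$, with $b$ critical, meet only at the origin. We cover the unit sphere by thin neighborhoods of these planes and by small caps that avoid them, in a $\mathfrak G$-invariant way. This gives a finite smooth partition $\sum j_l^2=1$, homogeneous of degree $0$, with the following properties. Each $j_l$ is attached to a decomposition $b$ and is $\mathfrak G_b$-invariant, and $I_b=O(|X|^{-1})$ on its support. If $b$ is critical, then $j_l$ equals $1$ near $\{y_b=0\}$ and is supported in a narrow cone $\{|y_b|\leq c|x_b|\}$.

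Let $u\in\HH^1$ be supported in $\{|X|\geq r\}$, with $r$ large. With $\Theta=\sum|\nabla j_l|^2=O(|X|^{-2})$, we have
$$
\jap{u,Lu}=\sum_l\jap{j_lu,(L-\Theta)j_lu}.
$$
A term attached to a non-critical $b$ is at least $\frac12(E_b-E_0)\|j_lu\|^2$.

For critical $b$, we have $\Theta\leq C|y_b||x_b|^{-3}$ on the cone. Let $V(x_b)$ be the multiplication by $1_{|y_b|\leq c|x_b|}(I_b-\Theta)$, and let $\Pi_b$ be the eigenprojection of $H^b$ at $E_0$. By (\ref{dipole}) and parity,
$$
\|V\|=O(|x_b|^{-1}),\qquad\|V\Pi_b\|=O(|x_b|^{-2}),\qquad\|\Pi_bV\Pi_b\|=O(|x_b|^{-3}).
$$
As $H^b$ has a gap above $E_0$, we deduce $H^b-E_0+V\geq-C|x_b|^{-3}$ for large $|x_b|$. Hardy's inequality $-\Delta_{x_b}\geq\frac14|x_b|^{-2}$ then yields
$$
\jap{u,Lu}\geq\tfrac18\big\||X|^{-1}u\big\|^2 .
$$

Finally, take radial cut-off functions with $\vartheta_0^2+\vartheta_1^2=1$, where $\vartheta_0$ has compact support and $\vartheta_1=0$ for $|X|\leq r$. If they vary slowly in $\log|X|$, then $|\nabla\vartheta_0|^2+|\nabla\vartheta_1|^2\leq\frac1{16}|X|^{-2}$. For all $u\in\HH^1$, we obtain
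$$
\jap{u,(L-\tfrac1{16}\jap X^{-2})u}\geq\jap{\vartheta_0u,(L-C)\vartheta_0u}.
$$
By Rellich's theorem, the right-hand side is non-negative on a subspace of finite codimension.
\end{proof}

We check the three examples, with a fixed nucleus and energies in rydbergs.
\begin{itemize}
\item For positron--hydrogen, $E_0=-1$, and every other $E_b$ is $-1/2$ or $0$.
\item For electron--hydrogen, there are two critical decompositions, and every other $E_b$ is $0$.
\item For positron--helium, the ground state of the atom is simple, and the usual product trial function gives $E_0\leq-2(27/16)^2<-5$. In any other decomposition, the cluster of the nucleus contains at most one electron. Dropping the repulsions, we find $E_b\geq-4-1=-5$.
\end{itemize}

\section{Convergence up to the real axis}\label{appB}

\begin{lem}\label{lem-conv}
Let $D$ be the closed upper half-disc with diameter $[t_1,t_2]$. Let $\mathcal O\subset\{\Im k>0\}$ be a connected open set containing $D\setminus[t_1,t_2]$. Let the functions $f_\ep$ be holomorphic and locally uniformly bounded in $\mathcal O$, and continuous on $D$. Assume that $|f_\ep(k)|\leq C(\Im k)^{-2}$ on $D$, and that $f_\ep$ converges uniformly on $[t_1,t_2]$ as $\ep\to0$. Then $f_\ep$ converges locally uniformly on $\mathcal O\cup(t_1,t_2)$.
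\end{lem}

\begin{proof}
By Montel's theorem, every sequence $\ep\to0$ has a subsequence along which $f_\ep$ converges locally uniformly in $\mathcal O$. Along it, $(k-t_1)^3(k-t_2)^3f_\ep(k)$ converges uniformly on $\partial D$, and hence on $D$ by the maximum principle. Any two limits obtained in this way have the same continuous boundary values on $(t_1,t_2)$, so they coincide.
\end{proof}

\begin{thebibliography}{VMBT}

\bibitem[Ag]{Ag} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.

\bibitem[AK]{AK} M. Ya. Amus'ya, M. Yu. Kuchiev, Analytic properties of the amplitude for elastic forward scattering of electrons by atoms, Sov. Phys. JETP 47 (1978), 484.

\bibitem[BHJ]{BHJ} F. W. Byron, F. J. de Heer, C. J. Joachain, Derivation of dispersion relations for atomic scattering processes, Phys. Rev. Lett. 35 (1975), 1147--1150.

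\bibitem[BJ]{BJ} F. W. Byron, C. J. Joachain, Phys. Lett. A 62 (1977), 217--219.

\bibitem[CTh]{CTh} J.-M. Combes, L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, Comm. Math. Phys. 34 (1973), 251--270.

\bibitem[CTi]{CTi} J.-M. Combes, A. Tip, Properties of the scattering amplitude for electron-atom collisions, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 40 (1984), 117--139.

\bibitem[Do]{Do} J. D. Dollard, Asymptotic convergence and the Coulomb interaction, J. Math. Phys. 5 (1964), 729--738.

\bibitem[Dr]{Dr} E. G. Drukarev, J. Phys. B 14 (1981), L203; correction, ibid. 15 (1982), 1455.

\bibitem[ES]{ES} V. Enss, B. Simon, Finite total cross-sections in nonrelativistic quantum mechanics, Comm. Math. Phys. 76 (1980), 177--209.

\bibitem[Fa]{Fa} L. D. Faddeev, Scattering theory for a three-particle system, Sov. Phys. JETP 12 (1961), 1014--1019.

\bibitem[GK]{GK} E. Gerjuoy, N. A. Krall, Dispersion relations in atomic scattering problems, Phys. Rev. 119 (1960), 705--711.

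\bibitem[GW]{GW} A. Grossmann, T. T. Wu, Schr\"odinger scattering amplitude. I, J. Math. Phys. 2 (1961), 710--713.

\bibitem[JKW]{JKW} T. Jecko, M. Klein, X. P. Wang, Existence and Born--Oppenheimer asymptotics of the total scattering cross-section in ion-atom collisions, in: \emph{Long Time Behaviour of Classical and Quantum Systems}, World Scientific, 2001.

\bibitem[Kh]{Kh} N. N. Khuri, Analyticity of the Schr\"odinger scattering amplitude and nonrelativistic dispersion relations, Phys. Rev. 107 (1957), 1148--1156.

\bibitem[Po]{Po} L. S. Pontryagin, Hermitian operators in spaces with indefinite metric, Izv. Akad. Nauk SSSR Ser. Mat. 8 (1944), 243--280.

\bibitem[PSS]{PSS} P. Perry, I. M. Sigal, B. Simon, Spectral analysis of $N$-body Schr\"odinger operators, Ann. of Math. 114 (1981), 519--567.

\bibitem[Si]{Si} B. Simon, \emph{Functional Integration and Quantum Physics}, Academic Press, 1979.

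\bibitem[Ti]{Ti} A. Tip, Analytic behaviour of forward scattering amplitudes for electron (positron) scattering from atoms, in: \emph{Electronic and Atomic Collisions} (G. Watel, ed.), North-Holland, 1978, 95--98.

\bibitem[VMBT]{VMBT} D. Vrinceanu, A. Z. Msezane, D. Bessis, A. Temkin, Phys. Rev. Lett. 86 (2001), 3256.

\end{thebibliography}

\end{document}
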